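\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\pih}{\hat{\pi}_m}
\newcommand{\pil}{\pi_\infty}
\newcommand{\tauh}{\hat{\tau}_m}
\newcommand{\Gh}{\widehat{G}_m}
\newcommand{\Nh}{\widehat{\Gamma}_m}
\newcommand{\aBH}{\alpha^\star_{BH}}
\newcommand{\aPI}{\alpha^\star_0}
\newcommand{\FDP}{\mathrm{FDP}}

\title{A Short Proof of Neuvial's Limit Theorem for Adaptive
False Discovery Rate Controlling Procedures}
\author{Claude}
\date{Autonomous unpublished manuscript}

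\begin{document}
\maketitle

\begin{abstract}
A plug-in version of the Benjamini-Hochberg procedure divides the target level
by an estimate of the proportion of true null hypotheses. \citet{neuvial13}
found the critical value of such procedures for $m$ independent tests. He also
showed that if the estimate is asymptotically normal at a rate slower than
$m^{-1/2}$, then so are the rejection threshold and the False Discovery
Proportion (FDP), at the same rate.

We give a short proof of this theorem. The threshold is at least $t$ exactly
when the estimate lies below a nearly deterministic level. Fixing $t$ gives the
critical value, and letting $t$ move gives the limit law of the threshold. In
the FDP, the threshold cancels. The only fact needed about empirical processes
is the Dvoretzky-Kiefer-Wolfowitz inequality. The proof allows any limit law,
removes an iterated logarithm from the rate condition, and does not use
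concavity for the FDP. We also prove the application to kernel estimators, whose
published statement needs some corrections.
\end{abstract}

\noindent\textbf{Keywords:} Multiple testing, False Discovery Proportion,
plug-in procedures, criticality, switching relation, kernel estimators.

\section{Introduction}

When thousands of hypotheses are tested at once, as is routine in genomics and
imaging, errors are often measured by the share of true nulls among the
rejections. This share is the False Discovery Proportion (FDP), and its mean is
the False Discovery Rate (FDR). For independent tests, the procedure of
\citet{bh95} (BH) run at level $\alpha$ has FDR $\pi_0\alpha$, with $\pi_0$ the
proportion of true nulls. Plug-in procedures try to recover the lost factor by
dividing $\alpha$ by an estimate of $\pi_0$ \citep{bh00,storey02}.

\citet{neuvial13} determined the effect of this step as the number $m$ of tests
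grows. The level below which the procedure has no power is multiplied by the
limit of the estimate. Above that level, a slowly converging estimate, such as a
kernel estimate, imposes its own rate on the threshold and on the FDP.

In this paper we prove these results from one identity between events. The
original argument first shows that the random threshold is consistent, and then
expands the equation that defines it. We only ask whether the threshold exceeds
a given deterministic point, which makes both steps unnecessary. No earlier
result on multiple testing is used.

\section{Background and notation}

\subsection{Settings}

The pairs $(H_i,p_i)_{i\ge1}$ are independent and identically distributed, with
$H_i\in\{0,1\}$ and $\Prob(H_i=0)=\pi_0\in(0,1)$. Given $H_i=0$ (a true null),
$p_i$ is uniform on $[0,1]$. Given $H_i=1$, it has distribution function $G_1$,
with a density $g_1$ that is positive and continuous on $(0,1)$. This covers the
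one- and two-sided tests of \citet{neuvial13}. We write
$G(t)=\pi_0t+(1-\pi_0)G_1(t)$ for the distribution function of $p_i$, and $g$
for its density. The condition
\begin{equation}\tag{Conc}\label{conc}
  G_1 \text{ is concave}
\end{equation}
is in force only where stated. For $t\in[0,1]$, let
\[
  \Gh(t)=\frac1m\sum_{i=1}^m\ind{\{p_i\le t\}},\qquad
  \Nh(t)=\frac1m\sum_{i=1}^m\ind{\{p_i\le t,\,H_i=0\}} .
\]
Limits are taken as $m\to\infty$, and $\rightsquigarrow$ denotes convergence in
distribution.

\subsection{Plug-in procedures}

Let $\alpha\in(0,1]$, and let $\pih$ be a real-valued estimator of $\pi_0$. The
procedure BH$(\alpha/\pih)$ rejects the hypotheses with $p_i\le\tauh$, where
\begin{equation}\label{eq:threshold}
  \tauh=\sup\{t\in[0,1]:\ \alpha\Gh(t)\ge\pih t\}.
\end{equation}
Its FDP and its power are
\[
  \FDP_m=\frac{\Nh(\tauh)}{\Gh(\tauh)\vee m^{-1}},\qquad
  \Pi_m=\frac{\Gh(\tauh)-\Nh(\tauh)}{(1-\Nh(1))\vee m^{-1}} .
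\]
When $\pih$ has a limit $\pil$, which may differ from $\pi_0$, we put
\[
  \tau=\sup\{t\in[0,1]:\ \alpha G(t)\ge\pil t\}.
\]

\subsection{Criticality and earlier asymptotic results}

\begin{definition}[Critical value of a procedure]
The \emph{critical value} of a procedure is the supremum of the levels
$\alpha\in(0,1]$ at which $\Pi_m\to0$ in probability, with $\sup\emptyset=0$.
Requiring $\Pi_m\to0$ almost surely defines the \emph{almost sure critical
value}.
\end{definition}

\citet{chi07} showed that the BH procedure has critical value
\[
  \aBH=\inf_{0<t\le1} t/G(t).
\]
\citet{gw04} studied the FDP as a stochastic process, and \citet{neuvial08} used
the functional delta method to obtain central limit theorems at rate $m^{-1/2}$
for a class of procedures. \citet{wu08} gave Bahadur-type expansions under
dependence. These include a plug-in procedure with a bandwidth of order
$m^{-1/3}$, for which he showed that the estimation error is the leading term in
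the fluctuations of the FDP. The theorem of \citet[Section~4]{neuvial13} treats
arbitrary estimators, and its original proof is the only one we know in that
generality.

\paragraph{Origin of the ideas used here.}
\citet[Equation~(1.2)]{fz06} express the event that BH makes at least $r$
rejections through a maximum of $\Gh(s)/s$, and deduce laws of large numbers.
Our Equation~\eqref{eq:switch} is this identity at a random level. It can also
be read as the duality between thresholds and the $q$-values of
\citet{storey02}. Applying such an identity at a moving point is a classical way
to treat sample quantiles \citep[see][]{ghosh71} and monotone density estimators
\citep{groeneboom85}, where it is known as a switching relation. Our
bound~\eqref{eq:fdp} is a two-sided form of a bound on the FDP given by
\citet[Section~2.4]{mbr23}. What we add is the observation that these elementary
devices are enough for the whole of Neuvial's theorem.

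\subsection*{Organization of the paper}

Section~\ref{sec:kernel} gives the limit law of kernel estimators.
Section~\ref{sec:main} states the main theorem and its corollary for these
estimators. Section~\ref{sec:models} shows by example why some published
statements have to be qualified, and Section~\ref{sec:conclusion} concludes. The
proof of the main theorem is Appendix~\ref{app:main}, which does not depend on
the other appendices.

\section{Asymptotic normality of kernel estimators of $\pi_0$}
\label{sec:kernel}

Fix an integer $k\ge1$. A kernel $K$ has order $k$ if
$\int(1+|u|^k)|K(u)|\,du<\infty$, $\int K=1$, and $\int u^jK(u)\,du=0$ for
$1\le j\le k$. Consider the estimator
\begin{equation}\label{eq:estimator}
  \pih=\frac1{mh_m}\sum_{i=1}^mK\Big(\frac{p_i-1}{h_m}\Big),\qquad
  h_m=m^{-1/(2k+1)}\eta_m^2,
\end{equation}
where $\eta_m\to0$ and $m^{k/(2k+1)}\eta_m=\sqrt{mh_m}\to\infty$. Equivalently,
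$mh_m^{2k+1}\to0$ and $mh_m\to\infty$. The choice $K=\ind{(-1,0]}$ gives
Storey's estimator $(1-\Gh(1-h_m))/h_m$. Since $1$ is an endpoint of the support
and $g$ may be unbounded near $0$, other kernels are required to satisfy
\begin{equation}\tag{Ker}\label{ker}
  \begin{gathered}
  K=0\text{ on }(0,\infty),\qquad \kappa:=\textstyle\int K^2<\infty,\\
  \text{and, if $g$ is unbounded, } K(u)=O(|u|^{-k-1})\text{ as }u\to-\infty.
  \end{gathered}
\end{equation}
Storey's kernel also satisfies \eqref{ker}, with $\kappa=1$.

\begin{proposition}[Kernel estimators]\label{prop:kernel}
Assume \eqref{conc}, and let $g$ be $k$ times left-differentiable at $1$. Let
$\pih$ be given by \eqref{eq:estimator}, where either
\begin{itemize}
\item $K=\ind{(-1,0]}$ and $g^{(l)}(1)=0$ for $1\le l<k$, or
\item $K$ has order $k$ and satisfies \eqref{ker}.
\end{itemize}
Then $\sqrt{mh_m}\,(\pih-g(1))\rightsquigarrow\mathcal N(0,\kappa g(1))$. If
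moreover $K$ is bounded and $mh_m/\ln m\to\infty$, then $\pih\to g(1)$ almost
surely.
\end{proposition}

Appendix~\ref{app:kernel} treats both cases at once, by the usual bias and
variance computation \citep{parzen62}.

\section{Criticality and convergence rates of plug-in procedures}
\label{sec:main}

\begin{theorem}[Limit theorem for plug-in procedures]\label{thm:main}
Suppose that $\pih\to\pil\in[0,1]$ in probability, and put $\aPI=\pil\aBH$.
\begin{enumerate}
\item The critical value of BH$(\alpha/\pih)$ is $\aPI$. This is also its almost
sure critical value if $\aPI=0$ or if $\liminf\pih\ge\pil$ almost surely, and so
in particular if $\pih\to\pil$ almost surely.
\item Let $\aPI<\alpha<\pil$. Suppose that
$Z_m:=(\pih-\pil)/r_m\rightsquigarrow Z$, for numbers $r_m\to0$ with
$\sqrt m\,r_m\to\infty$.
\begin{enumerate}
\item Under \eqref{conc}, we have $g(\tau)<\pil/\alpha$ and
\[
  \frac{\tauh-\tau}{r_m}\rightsquigarrow
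  -\frac{\tau/\alpha}{\pil/\alpha-g(\tau)}\,Z .
\]
\item With or without \eqref{conc},
\[
  \frac1{r_m}\Big(\FDP_m-\frac{\pi_0\alpha}{\pil}\Big)\rightsquigarrow
  -\frac{\pi_0\alpha}{\pil^2}\,Z .
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

Neuvial's theorem is the case $r_m=(mh_m)^{-1/2}$ and $Z\sim\mathcal N(0,s_0^2)$.
It assumes $mh_m\to\infty$ and $h_m=o(1/\ln\ln m)$, and the second condition is
relaxed here to $h_m\to0$. Our restriction $\alpha<\pil$ is implied by the
inequalities $\alpha<\pi_0\le\pil$ under which he works. For $\alpha>\pil$,
every hypothesis is rejected with probability tending to $1$.

\begin{remark}[Mode of convergence]\label{rk:mode}
\citet{neuvial13} defines critical values by almost sure convergence, but
assumes only that $\pih$ converges in probability. His proof gives a conclusion
in the same mode as the convergence of $\pih$, and both modes are covered by
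part~1. Nothing more is true: our condition for $\aPI$ to be the almost sure
critical value is also necessary (Appendix~\ref{app:models}), and it can fail
(Section~\ref{sec:models}).
\end{remark}

Theorem~\ref{thm:main} is proved in Appendix~\ref{app:main} from the equivalence
\[
  \tauh\ge t\iff\pih\le\alpha\max_{t\le s\le1}\Gh(s)/s .
\]
The maximum is within $O_P(m^{-1/2})$ of a deterministic function of $t$. On any
coarser scale, the law of $\tauh$ can therefore be read from that of $\pih$.
Table~\ref{tab:compare} compares this route with the original one.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{2.4cm}p{6.2cm}p{4.9cm}}
Step & \citet{neuvial13} & This paper\\ \hline
Critical value & Theorem of \citet{chi07}, transferred to random levels
 & The equivalence at fixed $t$\\[2pt]
Consistency & Local inversion, with a lemma of \citet{neuvial08}
 & Not needed\\[2pt]
Threshold & Expansion at the random threshold, law of the iterated logarithm
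 & The equivalence at $\tau+xr_m$\\[2pt]
FDP & Joint expansion of the threshold and both rejection counts, bivariate
 delta method & Cancellation of $\tauh$\\ \hline
\end{tabular}
\caption{The steps of the two proofs.}\label{tab:compare}
\end{table}

Under \eqref{conc} we have $\pi_0\le g(1)\le1$. By
Proposition~\ref{prop:kernel}, the theorem applies to kernel estimators with
$\pil=g(1)$, $r_m=(mh_m)^{-1/2}$ and $Z\sim\mathcal N(0,\kappa g(1))$. This
gives the following result.

\begin{corollary}[Procedures based on kernel estimators]\label{cor:kernel}
Let $g$ and $\pih$ be as in Proposition~\ref{prop:kernel}.
\begin{enumerate}
\item The critical value of BH$(\alpha/\pih)$ is $\aPI=g(1)\aBH$. It is also the
almost sure critical value if $\aBH=0$, or if $K$ is bounded and
$mh_m/\ln m\to\infty$.
\item For $\aPI<\alpha<g(1)$,
\begin{align*}
  m^{k/(2k+1)}\eta_m\,(\tauh-\tau)&\rightsquigarrow
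  \mathcal N\Big(0,\ \kappa g(1)
  \Big(\frac{\tau/\alpha}{g(1)/\alpha-g(\tau)}\Big)^2\Big),\\
  m^{k/(2k+1)}\eta_m\Big(\FDP_m-\frac{\pi_0\alpha}{g(1)}\Big)&\rightsquigarrow
  \mathcal N\Big(0,\ \frac{\kappa\pi_0^2\alpha^2}{g(1)^3}\Big).
\end{align*}
\end{enumerate}
\end{corollary}

For Storey's estimator, these are the published formulas. For kernels of order
$k$, the published corollary omits the factor $\kappa$ and
Condition~\eqref{ker}. The next section shows that neither can be left out.

\section{Examples in specific models}\label{sec:models}

\paragraph{Laplace model.}
For one-sided tests in the Laplace model with shift $\theta>0$, the likelihood
ratio is $e^{|x|-|x-\theta|}$. Hence $g$ is non-increasing, bounded, and
constant on $[1/2,1]$. All our assumptions on $g$ hold, and $\aBH>0$.
\begin{enumerate}
\item[(i)] The symmetric kernel $\frac12\ind{(-1,1)}$ has order $1$. It gives
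half of Storey's estimator, so the critical value is $g(1)\aBH/2$. The support
condition in \eqref{ker} excludes this.
\item[(ii)] The kernel $(4+6u)\ind{[-1,0]}(u)$ has order $1$ and satisfies
\eqref{ker} with $\kappa=4$. The limiting variances are four times those for
Storey's estimator.
\item[(iii)] The bandwidth $h_m=\ln(\log_2m)/(4m)$, $m\ge3$, is allowed in
\eqref{eq:estimator}. With this bandwidth, Storey's estimator almost surely
vanishes for infinitely many $m$, and for those $m$ every hypothesis is
rejected. The almost sure critical value is then $0$, although $\aPI>0$.
\end{enumerate}

\paragraph{A model with unbounded density.}
Let $G_1(t)=t^{1/5}$. This is the law of a one-sided $p$-value when the survival
function under the alternative is the power $1/5$ of that under the null. Here
$\aBH=0$.
\begin{enumerate}
\item[(iv)] For $k=1$ and any allowed bandwidth, there is a square-integrable
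kernel of order $1$, vanishing on $(0,\infty)$, such that $\pih\to\infty$ and
$\tauh\to0$ in probability along a subsequence. So the tail condition in
\eqref{ker} cannot simply be dropped.
\end{enumerate}
Claims (iii) and (iv) are checked in Appendix~\ref{app:models}.

\section{Concluding remarks}\label{sec:conclusion}

The proof of Theorem~\ref{thm:main} uses independence only to bound the uniform
errors of $\Gh$ and $\Nh$. Part~2 therefore holds for dependent $p$-values, or
for deterministic $H_i$, whenever $\Gh(t)-G(t)$ and $\Nh(t)-\pi_0t$ are
$o_P(r_m)$ uniformly in $t$. At the rate $r_m=m^{-1/2}$ these errors contribute
to the limit. That case lies outside the theorem and is the subject of
\citet{neuvial08}.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $D_m$ be the larger of $\sup_t|\Gh(t)-G(t)|$ and $\sup_t|\Nh(t)-\pi_0t|$,
over $t\in[0,1]$. The inequality of \citet{dkw56}, with the constant of
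\citet{massart90}, states that the empirical distribution function $F_m$ of $m$
independent variables with distribution function $F$ satisfies
$\Prob(\sup|F_m-F|>\varepsilon)\le2e^{-2m\varepsilon^2}$ for all
$\varepsilon>0$. Apply it to the $p_i$, and to the $p_i+2H_i$, whose empirical
distribution function equals $\Nh$ on $[0,1]$. With the Borel-Cantelli lemma,
this gives
\begin{equation}\label{eq:dkw}
  D_m=O_P(m^{-1/2}),\qquad D_m\to0\text{ almost surely}.
\end{equation}
For $t\in(0,1]$, put
\[
  Q_m(t)=\alpha\max_{t\le s\le1}\frac{\Gh(s)}{s},\qquad
  Q(t)=\alpha\max_{t\le s\le1}\frac{G(s)}{s}.
\]
Then $|Q_m(t)-Q(t)|\le D_m/t$, and $Q$ is non-increasing, from
$Q(0+)=\alpha/\aBH\in(0,\infty]$ to $Q(1)=\alpha$.

\begin{lemma}[Switching and cancellation]
For every sample and every $t\in(0,1]$,
\begin{equation}\label{eq:switch}
  \tauh\ge t\iff\pih\le Q_m(t).
\end{equation}
If $\tauh>0$ and $\pih>\alpha$, then
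\begin{equation}\label{eq:fdp}
  \Big|\FDP_m-\frac{\pi_0\alpha}{\pih}\Big|\le\frac{D_m}{\tauh}.
\end{equation}
\end{lemma}

\begin{proof}
As $\Gh$ is upper semicontinuous, the supremum in \eqref{eq:threshold} and the
maximum defining $Q_m$ are attained. So both sides of \eqref{eq:switch} say that
$\alpha\Gh(s)\ge\pih s$ for some $s\in[t,1]$.

If $\pih>\alpha$, then $\tauh<1$. The inequality $\alpha\Gh(s)\ge\pih s$ holds
at $\tauh$ and fails to its right, so by right-continuity it is an equality at
$\tauh$. If also $\tauh>0$, it follows that
$\FDP_m=(\alpha/\pih)\,\Nh(\tauh)/\tauh$, which gives \eqref{eq:fdp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{1. Critical value.} By \eqref{eq:dkw}, almost surely
$\Pi_m-G_1(\tauh)\to0$ and $Q_m(t)\to Q(t)$ for all $t\in(0,1]$.

If $\alpha<\aPI$, then $Q(t)<\pil$ for every $t$. By \eqref{eq:switch}, $\tauh$
tends to $0$ in probability, and it does so almost surely if
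$\liminf\pih\ge\pil$ almost surely. The same then holds for $\Pi_m$.

If $\alpha>\aPI$, then $Q(t_0)>\pil$ for some $t_0>0$, and \eqref{eq:switch}
gives
\begin{equation}\label{eq:positive}
  \Prob(\tauh\ge t_0)\to1 .
\end{equation}
Since $G_1(t_0)>0$, the power does not tend to $0$ in either mode.

\medskip\noindent
\emph{2(a). Threshold.} Under \eqref{conc}, $G(t)/t$ is the mean over $(0,t)$ of
the non-increasing function $g$, so $Q(t)=\alpha G(t)/t$. As $Q(0+)>\pil>Q(1)$,
we have $0<\tau<1$ and $Q(\tau)=\pil$. As $Q(0+)>Q(\tau)$, the density $g$ is
not constant on $(0,\tau)$, and hence $g(\tau)<G(\tau)/\tau=\pil/\alpha$. Thus
\[
  q:=Q'(\tau)=\frac{\alpha g(\tau)-\pil}{\tau}<0 .
\]
Fix $x\in\mathbb R$. Since $D_m=o_P(r_m)$, we have
$Q_m(\tau+xr_m)=\pil+qxr_m+o_P(r_m)$. By \eqref{eq:switch} and Slutsky's lemma,
\[
  \Prob\Big(\frac{\tauh-\tau}{r_m}\ge x\Big)
  =\Prob\big(Z_m\le qx+o_P(1)\big)\longrightarrow\Prob(Z/q\ge x)
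\]
whenever $x$ is not an atom of $Z/q$. So $(\tauh-\tau)/r_m\rightsquigarrow Z/q$,
as claimed.

\medskip\noindent
\emph{2(b). FDP.} By \eqref{eq:positive} and $\pil>\alpha$, we have
$\tauh\ge t_0$ and $\pih>\alpha$ with probability tending to $1$. Then
\eqref{eq:fdp} and $D_m=o_P(r_m)$ give
\[
  \frac1{r_m}\Big(\FDP_m-\frac{\pi_0\alpha}{\pil}\Big)
  =-\frac{\pi_0\alpha}{\pih\pil}\,Z_m+o_P(1)
  \rightsquigarrow-\frac{\pi_0\alpha}{\pil^2}\,Z .\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:kernel}}\label{app:kernel}

Write $h=h_m$ and $Y=K((p_1-1)/h)$, so that $mh\,\pih$ is a sum of $m$
independent copies of $Y$. Let $\delta=0$ if $g$ is bounded, and $\delta=1/2$
otherwise. Let $\bar g$ equal $g$ on $(\delta,1]$ and $0$ elsewhere; it is
bounded, by \eqref{conc}. By \eqref{ker}, $Y=O(h^{k+1})$ uniformly on
$\{0<p_1\le\delta\}$. Therefore
\begin{equation}\label{eq:moments}
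  h^{-1}\E[Y^j]=\int_{-\infty}^0K(u)^j\,\bar g(1+hu)\,du+O(h^k),\qquad j=1,2.
\end{equation}

\paragraph{Bias.}
Let $T$ be the Taylor polynomial of order $k-1$ of $v\mapsto g(1+v)$ at $0$.
There is a constant $C$ such that $|\bar g(1+v)-T(v)|\le C|v|^k$ for all
$v\le0$. Near $0$ this is Taylor's formula, and away from $0$ it holds because
$\bar g$ is bounded. In both cases of the proposition,
$\int K(u)T(hu)\,du=g(1)$: either $T$ is constant, or the moments of $K$ vanish.
So \eqref{eq:moments} gives $\E\pih=g(1)+O(h^k)$. This bias is negligible, since
$\sqrt{mh}\,h^k\to0$.

\paragraph{Fluctuations.}
By \eqref{eq:moments} and dominated convergence, $h^{-1}\E[Y^2]\to\kappa g(1)$.
Also $\E Y=O(h)$, so the variance $h^{-1}\operatorname{Var}Y$ of
$\sqrt{mh}\,\pih$ tends to $\kappa g(1)$. Fix $\varepsilon>0$ and let
$a_m=\varepsilon\sqrt{mh}\to\infty$. For large $m$, the event $|Y-\E Y|>2a_m$
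almost surely forces $|Y|>a_m$, $|Y-\E Y|\le2|Y|$ and $p_1>\delta$. Hence
\[
  h^{-1}\E\big[(Y-\E Y)^2\,\ind{\{|Y-\E Y|>2a_m\}}\big]
  \le4\|\bar g\|_\infty\int K^2\,\ind{\{|K|>a_m\}}\to0 .
\]
This is Lindeberg's condition, and the asymptotic normality follows.

\paragraph{Almost sure convergence.}
Let $S$ be a sum of independent centered variables bounded in absolute value by
$b$. Bernstein's inequality states that
$\Prob(|S|>x)\le2\exp\{-x^2/(2\operatorname{Var}S+2bx/3)\}$ for $x>0$. If $K$ is
bounded, it gives $\Prob(|\pih-\E\pih|>\varepsilon)\le2e^{-c_\varepsilon mh}$
for some $c_\varepsilon>0$. This is summable when $mh/\ln m\to\infty$, and the
Borel-Cantelli lemma completes the proof.\qed

\section{Calculations for Remark~\ref{rk:mode} and Section~\ref{sec:models}}
\label{app:models}

\paragraph{Necessity in Remark~\ref{rk:mode}.}
Suppose that $\aPI>0$ and $\Prob(\liminf\pih<\pil)>0$. Choose $b\in(0,\pil)$
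such that the event $\{\liminf\pih<b\}$ has positive probability. For each
$\alpha>b\aBH$, some $t>0$ satisfies $Q(t)>b$. By \eqref{eq:switch}, almost
surely on this event we have $\tauh\ge t$ infinitely often, so that
$\Pi_m\not\to0$. The almost sure critical value is thus at most $b\aBH<\aPI$.

\paragraph{Example (iii).}
This behavior of windows of length of order $\ln\ln m/m$ is classical
\citep{kiefer72}; we check it directly. For $j\ge2$, let $m_j=2^{j^2}$ and
$w_j=h_{m_j}=(\ln j)/(2m_j)$. By concavity, each $p_i$ lies in $(1-w_j,1]$ with
probability at most $w_j$. Let $A_j$ be the event that this interval contains no
$p_i$ with $m_{j-1}<i\le m_j$. The $A_j$ are independent, and
$\Prob(A_j)\ge(1-w_j)^{m_j}\ge e^{-2m_jw_j}=1/j$. The probability that the
interval contains some $p_i$ with $i\le m_{j-1}$ is at most
$m_{j-1}w_j=4^{-j}\ln j$, which is summable. By the two Borel-Cantelli lemmas,
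almost surely $\hat\pi_{m_j}=0$ for infinitely many $j$.

\paragraph{Example (iv).}
Let $m$ range over large powers of $2$, so that $h_m\ge1/m$. The interval
$I_m=[-1/h_m,(m^{-4}-1)/h_m]$ lies in $[-m,0]$ and has length at most $m^{-3}$.
So $\|m\ind{I_m}\|_2\le m^{-1/2}$ and $\int(1+|u|)\,m\ind{I_m}(u)\,du\le2/m$,
and both bounds are summable along powers of $2$. Put $K=L+\sum_m m\ind{I_m}$,
where $L$ is affine on $[-1,0]$, zero elsewhere, and chosen so that $K$ has
order $1$. The contribution of $L$ to $\pih$ is $O_P(1)$, because $g$ is bounded
near $1$. The rest is at least $1/h_m$ as soon as $p_i\le m^{-4}$ for some
$i\le m$. This event has probability tending to $1$, since
$mG(m^{-4})\ge(1-\pi_0)m^{1/5}$. Hence $\pih\to\infty$ in probability along
powers of $2$, and $\tauh\to0$ by \eqref{eq:switch}.

\end{document}
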